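# A one-count proof of the label–search tradeoff for A*

Claude

*Autonomous unpublished manuscript*

## Abstract

Eden, Indyk and Xu proved that an A* heuristic computed from vertex labels of $o(n^\alpha)$ words must, on some $n$-vertex graph, scan $\Omega(n^{1-\alpha})$ vertices on average. We give a half-page proof that uses no outside result. We choose hard graphs that carry more information than all the labels together, so that a single count suffices. The proof also gives a stronger theorem: the bound holds for any admissible heuristic of the same total size, whether or not it is split into labels. Two further short arguments reprove and strengthen their lower bounds for norm heuristics on general graphs.

## 1. Background and results

### Definitions

Graphs are connected and undirected, with vertex set $V$ of size $n$, positive edge weights $w$, and shortest-path distance $\mathrm{dist}$.

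A *heuristic* is a function $h:V\times V\to\mathbb R$ with $h(t,t)=0$. It is *admissible* if $h\le \mathrm{dist}$. It is *consistent* if $h(u,t)\le w(u,v)+h(v,t)$ for every edge $uv$ and every $t$. Summing along a shortest path shows that consistent heuristics are admissible.

On a query $(s,t)$, the A* algorithm [HNR] keeps tentative distances $D$, initially $0$ at $s$ and $\infty$ elsewhere. The *key* of $u$ is $D(u)+h(u,t)$. The algorithm repeatedly selects an unscanned vertex $u$ of least key and *scans* it, setting $D(v)\leftarrow\min\{D(v),D(u)+w(u,v)\}$ for each neighbour $v$. It stops once $t$ is scanned.

The *cost* of $h$ is the number of scanned vertices, averaged over all $n^2$ queries. All our bounds hold however ties are broken.

The only property of A* that we use is the following.

> **Scan rule.** If the key of $u$ falls below $\mathrm{dist}(s,t)$ before $t$ is selected, then $u$ is scanned.

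Indeed, keys never increase, and the key of $t$ is always $\infty$ or the length of an $s$–$t$ walk. So $t$ cannot be selected ahead of $u$.

A *labeling scheme of length $L$* assigns to each $n$-vertex graph a labeling $f:V\to\{0,\dots,C\}^L$, where $C=\mathrm{poly}(n)$. Its heuristic is $h(u,t)=g(f(u),f(t))$, where the decoder $g$ is the same for all $n$-vertex graphs.

An *$\ell_p$ heuristic of dimension $d$* has the form $h(u,t)=\|\pi(u)-\pi(t)\|_p$ for some $\pi:V\to\mathbb R^d$.

### Previous results

The main theorem of Eden, Indyk and Xu is the following. We use the numbering of their arXiv version.

**Theorem A** ([EIX, Theorem 1.8]). *Fix $0\le\alpha\le1$. For every labeling scheme of length $L=o(n^\alpha)$ whose heuristics are consistent, there is a weighted $n$-vertex graph in which all shortest paths have $O(1)$ edges and the cost is $\Omega(n^{1-\alpha})$.*

They also prove two lower bounds for consistent norm heuristics on general graphs.

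- **[EIX, Theorem 1.7].** On some weighted graph whose shortest paths have $O(1)$ edges, every $\ell_\infty$ heuristic of dimension $o(n^\alpha)$ has cost $\Omega(n^{1-\alpha})$.
- **[EIX, Theorem 1.6].** On some unweighted graph of constant diameter, every $\ell_p$ heuristic has cost $\tilde\Omega(n)$ if its dimension is $o(n/\log n)$ for $p<\infty$, or $o(\log n)$ for $p=\infty$.

Theorem A is tight for graphs with unique shortest paths [EIX, Theorem 1.12]. In the different setting of pattern databases, an inverse relation between memory and search time was conjectured by Korf [K] and tested by Holte and Hernádvölgyi [HH].

The only earlier proof of Theorem A that I know is the original one [EIX, Section 3.3]. It uses a weighted clique on $m=n^\alpha$ vertices, each carrying $k=n/m$ leaves. This graph has only $\binom m2$ free weights, which can be far fewer than the $nL$ words in the labels. The proof therefore has to isolate a small set of informative labels. It has four steps:

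1. Charge scans to badly estimated pairs of leaves.
2. Double count over the $k^m$ ways of choosing one leaf per clique vertex, to find a choice with few bad pairs.
3. Turn the labels of those leaves into a one-way communication protocol.
4. Invoke the communication lower bound for the indexing problem.

### What is new

We keep $m$ clusters of sources, but leave the targets unclustered and give each target its own distance to each cluster. There are then at least $mn/2$ free weights, more than all the labels together can hold. Steps 2–4 are replaced by one count, and the proof never looks at an individual label.

**Theorem 1.** *Let $m,q$ be integers with $1\le m\le n/2$ and $q\ge16$. Let $\mathcal H$ be any set of fewer than $q^{mn/8}$ heuristics on $V$. The complete graph on $V$ can be given positive integer weights below $4q$ so that:*

1. *every edge is the unique shortest path between its ends;*
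2. *every admissible $h\in\mathcal H$ has cost at least $n/(64m)$.*

**Theorem A follows at once.** Take $q=n$ and $m=\lceil n^\alpha/3\rceil$. A labeling scheme produces at most $(C+1)^{nL}=n^{o(mn)}$ heuristics on $V$. So for large $n$, Theorem 1 gives a graph on which its cost is at least $n^{1-\alpha}/64$.

Theorem 1 also covers decoders with graph-dependent parameters, such as a network trained on the input graph (see Section 3). For $\alpha<1$, the graphs of [EIX] cannot give this, because $O(m^2)=o(mn)$ words describe all their distances exactly.

For norm heuristics we prove the following.

**Theorem 2.** *For $d\ge1$ and $n\ge50d$, there is an unweighted $n$-vertex graph of diameter at most $3$ on which every admissible $\ell_\infty$ heuristic of dimension at most $d$ has cost at least $n/(4800d)$.*

**Theorem 3.** *For $n\ge20$, there is an unweighted $n$-vertex graph with $O(n)$ edges and diameter at most $8$ on which every admissible $\ell_p$ heuristic, for every $1\le p<\infty$ and in every dimension, has cost $\Omega(n)$. The implied constant is absolute.*

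Theorem 2 removes the weights from [EIX, Theorem 1.7]. For finite $p$, Theorem 3 removes both the dimension restriction and the logarithmic losses from [EIX, Theorem 1.6], and it needs none of the bounds on equilateral sets used there. We do not treat the grid variants or the upper bounds of [EIX].

**Borrowed ideas.** Using a tight cluster to turn an underestimate into many scans is from [EIX], as is the parallel-path gadget in Section 5. Counting graphs against labelings or rounded embeddings is classical; see [GPPR] and [M, Chapter 15]. The non-embeddability of $K_{2,3}$ is also classical (see [DL] for $\ell_1$), and we include its proof.

## 2. Proof of Theorem 1

**The graphs.** Let $k=\lfloor n/(2m)\rfloor\ge n/(4m)$. Split $V$ into *clusters* $A_1,\dots,A_m$ of size $k$ and a set $T$ of at least $n/2$ *targets*. A *table* $x$ has an entry
$$x_{it}\in\{2q,\,2q+2,\,\dots,\,4q-2\}$$
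for each cluster $A_i$ and each target $t$. There are $N=m|T|\ge mn/2$ entries and $q^N$ tables.

Let $G_x$ be the complete graph with weight $1$ inside each cluster, weight $x_{it}$ on every edge from $A_i$ to $t$, and weight $2q$ on all other edges.

To check (1), call each cluster and each single target a *part*. The claim is clear for edges of weight $1$. For an edge between two parts, consider any other path with the same ends. If it changes part at least twice, its length is at least $4q$. If it changes part once, it contains an edge of the same weight and at least one more edge. Either way it is longer.

**A wrong guess costs a cluster.** Each $h\in\mathcal H$ determines a *guess* for each entry, without reference to $x$:
$$\hat h_{it}=\max_{u\in A_i}h(u,t),\quad\text{rounded up to an even integer.}$$

Suppose that $h$ is admissible for $G_x$, so that $\hat h_{it}\le x_{it}$. If $\hat h_{it}\ne x_{it}$, then $h(u,t)\le x_{it}-2$ for all $u\in A_i$. Take any $s\in A_i$ and run the query $(s,t)$. After $s$ is scanned, every other vertex of $A_i$ has key at most
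$$1+(x_{it}-2)<x_{it}=\mathrm{dist}(s,t).$$
By the scan rule, all of $A_i$ is scanned. Thus each wrong guess gives its own $k$ queries, each scanning at least $k$ vertices.

**The count.** Fix $h$. A table on which at most $N/2$ of its guesses are wrong is determined by the set of wrong positions and the entries in those positions. Since $q\ge16$, the number of such tables is at most
$$2^Nq^{N/2}\le q^{3N/4}.$$
As $|\mathcal H|<q^{N/4}$, there is a table $x$ on which every $h\in\mathcal H$ makes more than $N/2$ wrong guesses. On $G_x$, every admissible $h\in\mathcal H$ has cost at least
$$\frac N2\cdot\frac{k^2}{n^2}\ \ge\ \frac{mk^2}{4n}\ \ge\ \frac n{64m}.\qquad\blacksquare$$

## 3. Scope of the theorem

**Side conditions.** With $q=n$, the weights are integers of total size $O(n^3)$, so they meet the polynomial bound assumed in [EIX]. Shortest paths have at most two vertices, so the *additive overhead* of [EIX] (scanned vertices minus path vertices) is at least $n/(64m)-2$.

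The upper bound of [EIX] assumes a gap greater than $3$ between the shortest and second-shortest paths. To obtain this gap, apply Theorem 1 to $\{h/4:h\in\mathcal H\}$ and multiply all weights by $4$. Scaling the weights and the heuristic together does not change the run of A*.

**A space–search tradeoff.** Let $n\ge16$ and $S\ge n\log_2n$. Suppose that each graph is preprocessed into $S$ bits, and that an admissible $h(u,t)$ is computed in any way from $u$, $t$ and those bits. Then on some graph satisfying (1), the cost is at least
$$\frac{n^2\log_2 n}{576\,S}.$$
To see this, apply Theorem 1 with $q=n$ and
$$m=\left\lfloor \frac{8S}{n\log_2n}\right\rfloor+1\le \frac{9S}{n\log_2n}.$$
If $m>n/2$, the claimed bound is below $1$ and holds trivially.

**Density.** Our graphs are denser than those of [EIX]. Theorem A places no restriction on density. For Theorem 1, some density is necessary, since $O(|E|)$ words store the whole graph and hence its exact distances.

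## 4. Proof of Theorem 2

We use clusters and targets again, and replace each weight by the presence or absence of edges.

**The graph.** Let $m=25d$ and $k=\lfloor n/(2m)\rfloor\ge n/(4m)$. Split $V$ into cliques $A_1,\dots,A_m$ of size $k$, two adjacent vertices $a$ and $b$, and an independent set $T$. Then $|T|\ge n/2-2\ge n/3$. Join $a$ to every vertex of every $A_i$, and join $b$ to all of $T$.

For each of the $N=m|T|\ge mn/3$ pairs $(i,t)$, toss an independent fair coin. Either join $t$ to all of $A_i$, or join it to none of $A_i$ and call the pair *far*. For $u\in A_i$, the distance $\mathrm{dist}(u,t)$ is $3$ if $(i,t)$ is far and $1$ otherwise. The diameter is at most $3$.

Say that a map $\rho:V\to\{0,1,2,3\}^d$ *separates* $(i,t)$ if $\|\rho(u)-\rho(t)\|_\infty\ge2$ for some $u\in A_i$. This does not depend on the coins. So the probability that some $\rho$ separates at least $N/4$ pairs, all of them far, is at most
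$$4^{nd}\,2^{-N/4}\le2^{-nd/12}<\tfrac12 .$$
By symmetry, at least $N/2$ pairs are far with probability at least $1/2$. We can therefore fix an outcome in which at least $N/2$ pairs are far, and every $\rho$ that separates only far pairs separates fewer than $N/4$ pairs.

**The cost.** Let $h(u,t)=\|\pi(u)-\pi(t)\|_\infty$ be admissible. After padding with zeros and translating, $\pi$ takes values in $[0,3]^d$. Round its coordinates down to get $\rho$. Rounding changes each $\ell_\infty$ distance by less than $1$.

If $(i,t)$ is not far, then $h(u,t)\le1$ for all $u\in A_i$, so $\rho$ does not separate it. Thus $\rho$ separates only far pairs, and more than $N/4$ far pairs are left unseparated.

For such a pair, every $u\in A_i$ has $\|\rho(u)-\rho(t)\|_\infty\le1$, and hence $h(u,t)<2$. On a query $(s,t)$ with $s\in A_i$, scanning $s$ gives every other vertex of $A_i$ a key below $3=\mathrm{dist}(s,t)$. So all of $A_i$ is scanned. The cost is at least
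$$\frac N4\cdot\frac{k^2}{n^2}\ \ge\ \frac n{192m}=\frac n{4800d}.\qquad\blacksquare$$

For $0<\alpha\le1$, taking $d=\lfloor n^\alpha/50\rfloor$ gives [EIX, Theorem 1.7].

## 5. Proof of Theorem 3

**The graph $K_{2,3}$ has no isometric embedding in $\ell_p$ for $1\le p<\infty$.** An embedding would give points $y,z$ at distance $2$, and points $c_1,c_2,c_3$ at mutual distance $2$, each at distance $1$ from both $y$ and $z$.

If $p>1$, strict convexity forces every $c_j$ to equal $(y+z)/2$, a contradiction.

If $p=1$, each coordinate of each $c_j$ lies between the corresponding coordinates of $y$ and $z$. The pairwise distances of three numbers in an interval sum to at most twice its length. Summing over coordinates gives $6\le2\|y-z\|_1=4$, again a contradiction.

**The graph.** Let $k=\lfloor n/10\rfloor-1$. For each of the five vertices $v$ of $K_{2,3}$, add:

- a new vertex $v'$;
- a set $M_v$ of $k$ vertices, each adjacent to $v$ and $v'$;
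- a set $B_v$ of at least $k$ leaves attached to $v'$.

Choose the numbers of leaves so that there are exactly $n$ vertices. Distances within $K_{2,3}$ are unchanged, there are $O(n)$ edges, and the diameter is at most $8$.

**The cost.** An admissible $\ell_p$ heuristic $h$ cannot be exact on $K_{2,3}$. So $h(v,z)<\mathrm{dist}(v,z)$ for two of its vertices $v\ne z$.

On a query with $s\in B_v$ and $t\in B_z$, A* scans $s$ and then $v'$. By the triangle inequality and admissibility, each $u\in M_v$ now has key
$$2+h(u,t)\le2+h(u,v)+h(v,z)+h(z,t)<2+1+\mathrm{dist}(v,z)+3=\mathrm{dist}(s,t).$$
So at least $k^2$ queries each scan at least $k$ vertices. The cost is at least $k^3/n^2=\Omega(n)$. $\blacksquare$

**One graph for all $p$.** Theorem 1.6 of [EIX] asks for a single graph. Take the graph of Theorem 2 on $\lfloor n/2\rfloor$ vertices with $d=\lceil\log_2n\rceil$, and the graph of Theorem 3 on the remaining vertices. Join $a$ to a vertex of $K_{2,3}$.

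This bridge changes no distance within either half and touches no leaf. Both proofs therefore apply unchanged to queries within their half, which form a constant fraction of all queries. The resulting graph has constant diameter. Its cost is $\Omega(n)$ for finite $p$ in every dimension, and $\Omega(n/\log n)$ for $p=\infty$ in dimension at most $\log_2n$. This implies [EIX, Theorem 1.6].
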